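\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\tW}{\widetilde W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rep}[1]{\mathbf{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Defining relations for tensor hierarchy algebras]{Defining relations for tensor hierarchy algebras\\ in the $D$- and $E$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone, Cederwall and Palmkvist gave a Chevalley--Serre type presentation of the Lie superalgebra $W(n)=W(A_{n-1})$ with no relations below level $-2$. They conjectured corresponding presentations of the tensor hierarchy algebras $W(D_r)$ and $W(E_r)$. We determine all relations at level $-2$ for $D_r$ ($r\geq4$), $E_6$, $E_7$ and $E_8$, and show that the conjectured list is incomplete in each case. For $D_r$ we prove that one further relation suffices at all levels, which gives a presentation of the contact superalgebra $K(1|2r)$. For $E_8$ we prove that no list of relations at level $-2$ suffices, since a new relation appears at level $-3$. This disproves their general conjecture that the defining ideal is generated at level $-2$.
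\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Attaching a grey node to the Dynkin diagram of a simple Lie algebra $\fg$ gives the diagram of a Borcherds--Kac--Moody superalgebra. It was shown in \cite{CCP} that the same diagram, with a larger set of odd generators, also defines a non-contragredient Lie superalgebra $W(\fg)$, an extension of the tensor hierarchy algebra of \cite{Palmkvist}. One first defines a $\mathbb Z$-graded Lie superalgebra $\tW(\fg)$ by explicit relations. Then $W(\fg)$ is its quotient by the largest ideal $J$ that meets levels $0$ and $\pm1$ trivially. To obtain a presentation of $W(\fg)$ one must find generators of $J$, just as the Gabber--Kac theorem does for symmetrisable Kac--Moody algebras.

The main theorem of \cite{CCP} solves this problem for $\fg=A_{n-1}$, where $W(\fg)$ is the Lie superalgebra $W(n)$ of Cartan type. There $J$ is generated by a short list of elements at level $-2$. Two conjectures were made for the other cases. The first \cite[Section 4]{CCP} says that $J$ is always generated by its part $J_2$ at level $-2$. The second \cite[Section 5]{CCP} says that in the $D$- and $E$-series $J$ is generated by the elements (\ref{conj}) below. The question is restated in \cite{CCPtalk}, and the later papers \cite{CP1,CP2,CP3} generalise the construction while leaving the generators of $J$ undetermined.

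Here we extend the main theorem of \cite{CCP} to the whole $D$-series, and show that both conjectures are false as stated. We determine $J_2$ for $D_r$, $E_6$, $E_7$ and $E_8$, and find that the conjectured relations always generate a proper submodule of it (Theorem~\ref{thm:two}). For $D_r$ exactly one relation is missing, and adding it gives a complete presentation of $W(D_r)$ (Theorem~\ref{thm:D}). Thus the first conjecture is true in the $D$-series. For $E_8$ it is false: $J$ has a generator in the adjoint representation at level $-3$ (Theorem~\ref{thm:E8}). We do not obtain a complete presentation in the $E$-series, and whether $J_2$ generates $J$ for $E_6$ and $E_7$ remains open.

The closest earlier work on the $D$-series is that of Grozman, Leites and Poletaeva \cite{GLP}. They tabulate defining relations for the Hamiltonian and contact superalgebras in terms of other generators, partly with computer assistance and without reproducing the derivation. Their tables include an invariant quadratic relation, which corresponds to our missing one, and also a cubic relation. We prove directly that quadratic relations suffice for the contact superalgebra. The isomorphism $W(D_r)\simeq K(1|2r)$ is the expected companion of $S(D_r)\simeq H(2r)$ in \cite{CCP}, and we claim no novelty for it. In the $E$-series, the modules that survive at level $-2$ are familiar from the quadratic constraints on the embedding tensor in gauged supergravity \cite{LDS,Palmkvist}. We rederive them because we need to compare them with the conjectured relations.

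Section \ref{sec:W} recalls the definitions and the results of \cite{CCP} that we use. Section \ref{sec:two} treats level $-2$, Section \ref{sec:D} the $D$-series and Section \ref{sec:E8} the case $E_8$. We close in Section \ref{sec:end} with the questions that remain. We work over $\CC$. The relations have rational coefficients, so the statements about generators of $J$ hold over $\mathbb R$ as well.

\section{The Lie superalgebras $\tW(\fg)$ and $W(\fg)$}\label{sec:W}

\subsection{Generators and relations}

Let $\fg$ be $D_r$ ($r\geq4$) or $E_r$ ($r=6,7,8$). The nodes $1,\ldots,r-1$ of its Dynkin diagram form a chain. Node $r$ is joined to node $r-2$ for $D_r$, and to node $r-3$ for $E_r$. We extend the Cartan matrix to a symmetric matrix $B_{ab}$ ($a,b=0,\ldots,r$) by setting $B_{01}=-1$ and $B_{0a}=0$ for $a\neq1$. We write $\alpha_i$ and $\Lambda_i$ for the simple roots and fundamental weights of $\fg$, with $(\alpha_i,\alpha_i)=2$. The irreducible module with highest weight $\nu$ is denoted by $R(\nu)$. Deleting node $1$ leaves a simple Lie algebra $\fg'$, with highest root $\theta'$.

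The Lie superalgebra $\tW=\tW(\fg)$ has even generators $e_i,f_i$ ($i=1,\ldots,r$) and odd generators $e_0$ and $f_{0a}$ ($a=0,2,\ldots,r$). With $h_1=[e_1,f_1]$ and $h_a=[e_0,f_{0a}]$ for $a\neq1$, the relations are
\begin{equation}\label{rel}
\begin{gathered}
{}[h_a,e_b]=B_{ab}e_b,\qquad [h_a,f_i]=-B_{ai}f_i,\qquad [e_a,f_i]=\delta_{ai}h_i,\\
(\ad e_a)^{1-B_{ab}}(e_b)=0\quad(a\neq b),\qquad(\ad f_i)^{1-B_{ij}}(f_j)=0\quad(i\neq j),\\
[h_a,f_{0b}]=-B_{a0}f_{0b},\qquad [e_1,f_{0a}]=0,\qquad [e_a,[e_a,f_{0b}]]=[f_i,[f_i,f_{0b}]]=0,\\
[e_i,[f_j,f_{0a}]]=\delta_{ij}B_{aj}f_{0j}\qquad(i,j\geq2).
\end{gathered}
\end{equation}
The \emph{level} is the $\mathbb Z$-grading in which $e_0$ has level $1$, the $f_{0a}$ have level $-1$, and the other generators have level $0$. Levels $0$ and $\pm1$ form the \emph{local part} \cite{Kac77}. We set $W=W(\fg)=\tW/J$, where $J$ is the largest graded ideal that meets the local part trivially, and $J_k=J\cap\tW_{-k}$.

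\subsection{The local part}

Set $R=R(\Lambda_1)$ and $V=R(\Lambda_1+\theta')$. We use the following results from \cite[Sections 3 and 4]{CCP}.
\begin{enumerate}
\item[(W1)] The local part of $\tW$ is given by $W_1=R^*$, $W_0=\fg\oplus\CC$ and $W_{-1}=R\oplus V$. The centre of $W_0$ acts on each level by a scalar. The element $e_0$ is a lowest weight vector of $W_1$, and $[e_0,e_0]=0$.
\item[(W2)] The element $f_{00}$ is a highest weight vector of $R$. The $f_{0i}$ ($i\geq2$) generate a $\fg'$-module that contains the highest weight vector of $V$. This module is isomorphic to $\fg'$, with $f_{0i}$ corresponding to $h_i$.
\item[(W3)] The sum $\tW_-$ of the negative levels is the free Lie superalgebra on $W_{-1}$, and $J=\bigoplus_{k\geq2}J_k$.
\end{enumerate}
In particular $\tW_{-2}=S^2W_{-1}$, the ordinary symmetric square. By the maximality of $J$, an element $z\in\tW_{-k}$ with $k\geq2$ lies in $J$ if and only if $[W_1,z]\subseteq J$. Hence the map
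\begin{equation}\label{Phi}
\Phi:\ \tW_{-k}\longrightarrow \Hom(W_1,W_{-k+1})=R\otimes W_{-k+1},\qquad \Phi(z)(e)=[e,z],
\end{equation}
has kernel $J_k$.

Let $X$ be a $\fg$-submodule of $J_2$. Since $[W_1,X]=0$, the ideal of $\tW$ generated by $X$ equals the ideal of $\tW_-$ generated by $X$. This ideal is $X$ at level $-2$ and $[W_{-1},X]$ at level $-3$.

The relations conjectured in \cite{CCP} to generate $J$ are
\begin{equation}\label{conj}
[f_{0a},f_{0b}]=0,\qquad [f_{02}-f_{00},[f_1,f_{0i}]]=0\quad(i\geq3).
\end{equation}
In the $A$-series the list also contains
\begin{equation}\label{conjA}
[f_{0i},[f_1,f_{0j}]]=0\qquad(i,j\geq3).
\end{equation}
We identify a relation with its left hand side. Let $J'$ be the $\fg$-submodule of $\tW_{-2}$ generated by the elements $[f_{0a},f_{0b}]$, and let $J''$ be the one generated by all of (\ref{conj}).

\section{The ideal $J$ at level $-2$}\label{sec:two}

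\subsection{The conjectured relations}

We need a second grading, the \emph{degree}, in which $e_1$ has degree $1$, $f_1$ has degree $-1$, and the other generators have degree $0$. It is written as a superscript. A vector of $\fg$-weight $\nu$ at level $-k$ has degree $(\nu-k\Lambda_1,\Lambda_1)$. By (W1), $W_1$ has only non-negative degrees, with $W_1^{(0)}=\CC e_0$ and $W_1^{(1)}=[\fg^{(1)},e_0]$. By (W2), $W_{-1}$ has only non-positive degrees. Its top part $T=W_{-1}^{(0)}$ is isomorphic to $\fg'\oplus\CC$ as a $\fg'$-module, and the $f_{0a}$ span the subspace of $T$ that corresponds to a Cartan subalgebra.

\begin{lemma}\label{lem:top}
The module $J'$ is contained in $J_2$. It is the sum of all irreducible submodules of $S^2W_{-1}$ whose highest weight $\nu$ satisfies $(\nu,\Lambda_1)=2(\Lambda_1,\Lambda_1)$. In particular it contains $\tW_{-2}^{(0)}=S^2T$.
\end{lemma}

\begin{proof}
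The conjugates of a Cartan subalgebra are dense in $\fg'\oplus\CC$, so the squares of their elements span $S^2T$. Thus the $[f_{0a},f_{0b}]$ generate $S^2T$ under $\fg'$. Since $S^2T$ is the top degree of $S^2W_{-1}$, it generates exactly the irreducible submodules whose highest weight vector has degree $0$.

For $a,b\neq1$ we have $B_{a0}=B_{b0}=0$, and hence $[e_0,[f_{0a},f_{0b}]]=0$. For $p>0$, the bracket of $W_1^{(p)}$ with $[f_{0a},f_{0b}]$ lies in $W_{-1}^{(p)}=0$. Therefore $J'\subseteq J_2$.
\end{proof}

\begin{lemma}\label{lem:second}
The elements $[f_{02}-f_{00},[f_1,f_{0i}]]$ for $i\geq3$ lie in $J_2$ but not in $J'$. The elements \textup{(\ref{conjA})} lie in $J_2$. All of these have $\fg$-weight $\Lambda_2$.
\end{lemma}

\begin{proof}
The weight is $2\Lambda_1-\alpha_1=\Lambda_2$. For $i\geq3$ we have $[e_0,[f_1,f_{0i}]]=[f_1,h_i]=0$, so
\begin{equation}\label{e0action}
[e_0,[f_{0a},[f_1,f_{0i}]]]=-B_{a1}[f_1,f_{0i}].
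\end{equation}
Now $B_{01}=B_{21}=-1$ and $B_{j1}=0$ for $j\geq3$. Hence each element $z$ in the statement satisfies $[e_0,z]=0$. For $x\in\fg^{(1)}$ we have $[x,z]\in S^2T\subseteq J_2$, and so $[[x,e_0],z]=0$. For $p\geq2$ we have $[W_1^{(p)},z]\subseteq W_{-1}^{(p-1)}=0$. Thus $z\in J_2$.

By Lemma \ref{lem:top}, $J'$ is a sum of isotypic components. It is therefore compatible with the decomposition $S^2W_{-1}=S^2R\oplus(R\otimes V)\oplus S^2V$. If $[f_{02}-f_{00},[f_1,f_{0i}]]$ were in $J'$, then so would be $[f_{00},[f_1,f_{0i}]]$. This contradicts (\ref{e0action}), because $[e_1,[f_1,f_{0i}]]=f_{0i}\neq0$.
\end{proof}

\subsection{Determining $W_{-2}$ and $J_2$}

Table \ref{table} lists the tensor products that we need. The summands that belong to $J'$ by Lemma \ref{lem:top} are in square brackets. In $S^2R$ and $R\otimes V$ this is only the Cartan product, that is, the summand whose highest weight is the sum of the highest weights of the factors. We write $(S^2R)^\circ$, $(R\otimes V)^\circ$ and $(S^2V)^\circ$ for the sums of the unbracketed summands.

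\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|}
\hline
D_r & S^2R & [R(2\Lambda_1)]+\rep1\\
V=\wedge^3R & \wedge^2R & \wedge^2R\\
 & R\otimes V & [R(2\Lambda_1+\theta')]+\wedge^4R+\wedge^2R\\
 & S^2V & [\,\cdots]+\wedge^4R+\rep1\\
\hline
E_6 & S^2R & [\rep{351'}]+\overline{\rep{27}}\\
R=\rep{27} & \wedge^2R & \overline{\rep{351}}\\
V=\rep{351} & R\otimes V & [\rep{7371}]+\rep{1728}+\overline{\rep{351}}+\overline{\rep{27}}\\
 & S^2V & [\rep{34398}+\rep{17550}+\rep{7722}+\rep{351'}]+\rep{1728}+\overline{\rep{27}}\\
\hline
E_7 & S^2R & [\rep{1463}]+\rep{133}\\
R=\rep{56} & \wedge^2R & \rep{1539}+\rep1\\
V=\rep{912} & R\otimes V & [\rep{40755}]+\rep{8645}+\rep{1539}+\rep{133}\\
 & S^2V & [\rep{253935}+\rep{152152}+\rep{1463}]+\rep{8645}+\rep{133}\\
\hline
E_8 & S^2R & [\rep{27000}]+\rep{3875}+\rep1\\
R=\rep{248} & \wedge^2R & \rep{30380}+\rep{248}\\
V=\rep{3875} & R\otimes V & [\rep{779247}]+\rep{147250}+\rep{30380}+\rep{3875}+\rep{248}\\
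 & S^2V & [\rep{4881384}+\rep{2450240}+\rep{27000}]+\rep{147250}+\rep{3875}+\rep1\\
 & \wedge^2V & \rep{6696000}+\rep{779247}+\rep{30380}+\rep{248}\\
\hline
\end{array}
\]
\caption{\it Tensor products of the modules at level $-1$.}\label{table}
\end{table}

The exceptional entries are standard \cite{Slansky,Yamatsu}. In the order listed, the summands of $S^2V$ have highest weights
\begin{align*}
E_6&:\quad 2\Lambda_4,\ \ \Lambda_2+\Lambda_6,\ \ \Lambda_1+2\Lambda_5,\ \ 2\Lambda_1,\ \ \Lambda_5+\Lambda_6,\ \ \Lambda_5,\\
E_7&:\quad 2\Lambda_7,\ \ \Lambda_2+\Lambda_6,\ \ 2\Lambda_1,\ \ \Lambda_5,\ \ \Lambda_6,\\
E_8&:\quad 2\Lambda_7,\ \ \Lambda_3,\ \ 2\Lambda_1,\ \ \Lambda_8,\ \ \Lambda_7,\ \ 0.
\end{align*}

For $D_r$ only the entry $S^2V$ needs comment. An unbracketed summand has a highest weight with integer coordinates of absolute value at most $1$. As an $\mathrm O(2r)$-module it is therefore some $\wedge^jR$ with $0\leq j\leq 2r$. By the first fundamental theorem of invariant theory, an equivariant map $\wedge^3R\otimes\wedge^3R\to\wedge^jR$ is a multiple of the contraction of $c=3-j/2$ pairs of indices. This contraction is symmetric exactly when $c=1$ or $c=3$.

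\begin{proposition}\label{prop:W2}
We have $W_{-2}\simeq(S^2R)^\circ\oplus(R\otimes V)^\circ$. The projection onto $(S^2V)^\circ$ induces an isomorphism $J_2/J'\simeq(S^2V)^\circ$.
\end{proposition}

\begin{proof}
Define an endomorphism $\Omega$ of $R\otimes W_{-1}=\Hom(W_1,W_{-1})$ by
\[
\Omega(b\otimes x)(e)=[[e,b],x].
\]
Since $\Lambda_1$ is a fundamental weight, there is only one equivariant map $R^*\otimes R\to\fg$ up to a factor. The $\fg$-component of the bracket $W_1\otimes R\to W_0$ is a nonzero multiple of it, because $h_0=[e_0,f_{00}]$ is not central in $W_0$. Hence, on each of $R\otimes R$ and $R\otimes V$, we have $\Omega=\alpha C+\beta$. Here $C$ is the quadratic Casimir operator of the tensor product, and $\alpha,\beta$ are constants with $\alpha\neq0$.

For $x\in T$ we have $\Omega(f_{00}\otimes x)=0$. Indeed $[h_0,x]=0$, and the values on $W_1^{(p)}$ with $p>0$ vanish for reasons of degree. So $\Omega$ vanishes on the two Cartan products. On every other summand $C$ has a strictly smaller eigenvalue, and $\Omega$ is injective there.

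For $b\in R$ and $x\in W_{-1}$ we have
\[
\Phi([b,x])(e)=[[e,b],x]+[[e,x],b],
\]
and the last term lies in $R$. Thus $\Phi$ maps $S^2R$ into $R\otimes R$, where it is a nonzero multiple of $\Omega$. On $R\otimes V$, the component of $\Phi$ in $R\otimes V$ is $\Omega$. It follows that $\Phi$ is injective on $(S^2R)^\circ\oplus(R\otimes V)^\circ$. Equivalently, $J_2/J'$ projects injectively to $(S^2V)^\circ$.

Let $X$ be an irreducible summand of $(S^2V)^\circ$. By Table \ref{table}, $X$ does not occur in $\wedge^2R$ and is not one of the two Cartan products. Its multiplicity in the target $R\otimes W_{-1}$ of $\Phi$ therefore equals its multiplicity in $(S^2R)^\circ\oplus(R\otimes V)^\circ$. Hence $X$ occurs in $J_2/J'$ as often as in $(S^2V)^\circ$, and the projection is surjective.
\end{proof}

We can now compare $J_2$ with the conjectured relations.

\begin{theorem}\label{thm:two}
The relations \textup{(\ref{conj})} generate a proper submodule $J''$ of $J_2$, which contains \textup{(\ref{conjA})}. The quotient is
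\[
J_2/J''\simeq
\begin{cases}
\rep1 & \text{for } D_r,\\
\overline{\rep{27}} & \text{for } E_6,\\
\rep{133} & \text{for } E_7,\\
\rep{3875}\oplus\rep1 & \text{for } E_8.
\end{cases}
\]
In none of these cases do \textup{(\ref{conj})} and \textup{(\ref{conjA})} generate the ideal $J$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:W2}, $J_2/J'=X\oplus X'$. Here $X'$ is the module in the statement, and $X$ is $\wedge^4R$, $\rep{1728}$, $\rep{8645}$ or $\rep{147250}$, respectively. The weights of $X'$ have length squared at most $0$, $4/3$, $2$ and $4$ in the four cases, whereas $(\Lambda_2,\Lambda_2)$ is $2$, $10/3$, $4$ and $6$. So $\Lambda_2$ is not a weight of $X'$. By Lemma \ref{lem:second}, $J''/J'$ is a nonzero submodule of $X$, and the images of (\ref{conjA}) lie in $X$.

The module $X$ is irreducible except for $D_4$. In that case it has two summands, which are exchanged by the symmetry that swaps nodes $3$ and $4$. This symmetry preserves $J'$ and $J''$. Hence $J''/J'=X$ in all cases. The last statement follows because the ideal generated by $J''$ is equal to $J''$ at level $-2$.
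\end{proof}

Each summand of $J_2/J''$ occurs exactly once in $J_2$. To complete the list at level $-2$, one must thus add one highest weight vector, or two for $E_8$, each unique up to a factor.

\section{The ideal $J$ of $\tW(D_r)$}\label{sec:D}

\subsection{The contact superalgebra}

The contact superalgebra $K(1|N)$ \cite{Kac98} is the space of polynomials in an even variable $t$ and odd variables $\xi_1,\ldots,\xi_N$, with the bracket
\begin{equation}\label{contact}
[F,G]=(2F-EF)\,\partial_tG-\partial_tF\,(2G-EG)+(-1)^{|F|}\sum_{i=1}^N\partial_iF\,\partial_iG .
\end{equation}
Here $\partial_i=\partial/\partial\xi_i$ and $E=\sum_i\xi_i\partial_i$. For a subset $C\subseteq\{1,\ldots,N\}$, let $\xi_C$ be the ordered product of the $\xi_i$ with $i\in C$. The monomial $t^n\xi_C$ has \emph{support} $C$ and level $2-2n-|C|$. Let $L_k$ be the subspace at level $-k$, and set $L=\bigoplus_{k\geq1}L_k$. We assume throughout that $N\geq8$.

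The space $L_1$ is spanned by the $t\xi_i$ and the $\xi_I$ with $|I|=3$. By (\ref{contact}), these act as follows:
\begin{align}
[t\xi_i,t^n\xi_C]&=
\begin{cases}
\pm(n+|C|-2)\,t^n\xi_{C\cup i}& i\notin C,\\
\pm t^{n+1}\xi_{C\setminus i}& i\in C,
\end{cases}\label{br1}\\
[\xi_I,t^n\xi_C]&=
\begin{cases}
\pm n\,t^{n-1}\xi_{I\cup C}& |I\cap C|=0,\\
\pm t^n\xi_{I\triangle C}& |I\cap C|=1,\\
0& |I\cap C|\geq2,
\end{cases}\label{br2}
\end{align}
where $\triangle$ is the symmetric difference. The signs will play no role.

The algebra $L$ is generated by $L_1$. To see this, let $t^n\xi_C\in L_k$ with $k\geq2$. If $n\geq1$ and $|C|<N$, it is obtained from the second line of (\ref{br1}). Otherwise $|C|\geq4$, and it is obtained from the first line with the nonzero coefficient $n+|C|-3$. Since also $[\xi_1,\xi_1]=-1$, the local part generates $K(1|N)$.

Now let $N=2r$. Choose a basis $\eta_1,\ldots,\eta_r,\zeta_1,\ldots,\zeta_r$ of the span of the $\xi_i$ such that $[\eta_i,\zeta_j]=\delta_{ij}$ and $[\eta_i,\eta_j]=[\zeta_i,\zeta_j]=0$. Put $u_i=\eta_i\zeta_i$, and set
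\begin{equation}\label{real}
\begin{aligned}
e_i&=\eta_i\zeta_{i+1}, & f_i&=\eta_{i+1}\zeta_i, & h_i&=u_i-u_{i+1}\quad(1\leq i<r),\\
e_r&=\eta_{r-1}\eta_r, & f_r&=\zeta_r\zeta_{r-1}, & h_r&=u_{r-1}+u_r,\\
e_0&=\zeta_1, & f_{00}&=t\eta_1, & h_0&=t-u_1,
\end{aligned}
\end{equation}
together with $f_{0i}=\eta_1h_i$ for $i\geq2$.

\begin{proposition}\label{prop:iso}
The assignment \textup{(\ref{real})} gives an isomorphism $W(D_r)\simeq K(1|2r)$.
\end{proposition}

\begin{proof}
The $e_i,f_i,h_i$ with $i\geq1$ are Chevalley generators of $\mathfrak{so}(2r)$. They act on polynomials as derivations, through the vector representation, and $t$ acts as minus the level. The relations (\ref{rel}) follow from this, together with $[\zeta_1,\zeta_1]=0$, $[\zeta_1,t\eta_1]=t-u_1$ and $[\zeta_1,\eta_1h_i]=h_i$ for $i\geq2$. We obtain a graded homomorphism $\tW\to K(1|2r)$. By (W1) it is bijective on the local parts, so it is surjective and its kernel lies in $J$.

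Suppose that the image of $J$ is nonzero. An element $G$ at its highest level commutes with all $\xi_i$, and hence with $1$. By (\ref{contact}), $\partial_tG=\partial_iG=0$. So $G$ is constant, which is impossible for a nonzero element at a negative level.
\end{proof}

Thus $\wedge^jR$ appears at the levels $2-j-2n$ with $n\geq0$, as predicted in \cite{CCP}. The realisation also gives a simple form of the missing relation. Let $f_\theta$ be a root vector of $\fg$ for the negative of its highest root.

\begin{lemma}\label{lem:missing}
Set $g=f_{0r}-f_{0(r-1)}$. Then $J_2$ is generated as a $\fg$-module by \textup{(\ref{conj})} and
\begin{equation}\label{new}
[g,[f_1,[f_\theta,g]]]=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $g=2\eta_1u_r$, and $f_\theta$ is a nonzero multiple of $\zeta_1\zeta_2$. Hence $[f_1,[f_\theta,g]]$ is a nonzero multiple of $\zeta_1u_r$. Since $u_r^2=0$ and $[u_r,u_r]=0$, the bracket $[\eta_1u_r,\zeta_1u_r]$ vanishes in $K(1|2r)$. So (\ref{new}) lies in $J_2$.

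The invariant symmetric form on $V=\wedge^3R$ is nonzero on the pair $(\eta_1u_r,\zeta_1u_r)$. Thus (\ref{new}) has a nonzero component in the singlet of $S^2V$. By Theorem \ref{thm:two}, it spans $J_2/J''$.
\end{proof}

\subsection{The levels below $-2$}

Let $\widehat L$ be the free Lie superalgebra on $L_1$ modulo the ideal generated by the kernel of $S^2L_1\to L_2$. There is a surjection $\widehat L\to L$, bijective on $\widehat L_1$ and $\widehat L_2$. We will show by induction that it is bijective on every $\widehat L_k$.

Fix $k\geq3$, and assume that $\widehat L_j=L_j$ for $j<k$. The bracket of $L$ is graded by supports under symmetric difference, and $\widehat L$ inherits this grading. It also inherits the action of the permutations of the $\xi_i$. Fix a support $M$ with $m=|M|\equiv k\pmod 2$; no other supports occur in $\widehat L_k$. Define $n$ by
\[
2n+m=k+2,
\]
and let $Q$ be the part of $\widehat L_k$ with support $M$. The image of $Q$ in $L$ is $\CC t^n\xi_M$ if $n\geq0$, and zero otherwise. We must therefore prove that
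\begin{equation}\label{goal}
\dim Q\leq1\ \text{ if } n\geq0,\qquad Q=0\ \text{ if } n<0 .
\end{equation}

Since $\widehat L_k=[L_1,L_{k-1}]$, the space $Q$ is spanned by the elements
\begin{align*}
X_I&=[\xi_I,\,t^{n+s-2}\xi_{M\triangle I}], && |I|=3,\quad s=|I\cap M|,\\
Y_i&=[t\xi_i,\,t^n\xi_{M\setminus i}], && i\in M,\\
Y_i&=[t\xi_i,\,t^{n-1}\xi_{M\cup i}], && i\notin M.
\end{align*}
An element containing a negative power of $t$ is understood to be zero. We call $s$ the \emph{type} of $X_I$, and write $\cY$ for the span of the $Y_i$. If $n\leq-2$ there is nothing to prove, so we assume $n\geq-1$.

Our tool is the Jacobi identity in $\widehat L$,
\begin{equation}\label{jac}
[[x,y],z]=[x,[y,z]]+[y,[x,z]]\qquad(x,y\in L_1,\ z\in L_{k-2}).
\end{equation}
By the induction hypothesis, the inner brackets are given by (\ref{br1}) and (\ref{br2}).

\begin{lemma}\label{lem:XY}
The elements $X_I$ of types $0$ and $1$ vanish. Moreover $\dim\cY\leq1$, and $\cY=0$ if $n=-1$.
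\end{lemma}

\begin{proof}
For type $1$ we may assume $n\geq1$, and for type $0$ we may assume $n\geq2$. Take $x=y=\xi_I$ and $z=t^{n-1}\xi_M$ in (\ref{jac}). Since $[\xi_I,\xi_I]=0$, we get $X_I=0$ for type $1$ and $(n-1)X_I=0$ for type $0$.

If $n=-1$, all $Y_i$ are zero by definition. For the other cases, note that $[t\xi_i,t\xi_j]=0$ for $i\neq j$ and $[t\xi_i,t\xi_i]=-t^2$.

If $n=0$, then $m\geq5$, and only the $Y_i$ with $i\in M$ occur. For distinct $i,j\in M$, take $x=t\xi_i$, $y=t\xi_j$ and $z=\xi_{M\setminus\{i,j\}}$. This gives $(m-4)(Y_i\pm Y_j)=0$.

If $n\geq1$, take $x=y=t\xi_i$ and $z=t^{n-1}\xi_M$. Then $[t^2,z]$ equals $\pm2Y_i$ for $i\in M$, and $\pm2(n+m-3)Y_i$ for $i\notin M$. So $\cY$ is spanned by $[t^2,z]$ unless $n+m=3$.

Finally let $n+m=3$. Then $k\geq3$ forces $n\geq2$. Fix $j\notin M$. For $i\neq j$, take $x=t\xi_i$ and $y=t\xi_j$, and let $z\in L_{k-2}$ be the monomial with support $M\triangle\{i,j\}$, which exists since $n\geq2$. This support contains $j$, so $[x,[y,z]]=\pm Y_i$. Hence $Y_i$ is a multiple of $Y_j$.
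\end{proof}

\begin{lemma}\label{lem:A}
If $n\geq1$ and $m\leq N-2$, then $Q=\cY$.
\end{lemma}

\begin{proof}
We show by induction on the type that $X_I\in\cY$. Types $0$ and $1$ are covered by Lemma \ref{lem:XY}, so let $I=\{p,q,w\}$ with $p,q\in M$. Let $z\in L_{k-2}$ be the monomial with support $M\triangle\{q,w\}$, which exists since $n\geq1$. For any $l\notin\{q,w\}$ we have $[t\xi_l,\xi_{\{l,q,w\}}]=\pm t\xi_q\xi_w$. Hence (\ref{jac}) gives
\[
[t\xi_q\xi_w,z]\equiv\pm[\xi_{\{l,q,w\}},[t\xi_l,z]]\pmod{\cY}.
\]
For $l=p$ the right hand side is $\pm X_I$. Since $m\leq N-2$, we can also choose $l\notin M\cup\{w\}$. The right hand side is then a multiple of $X_{\{l,q,w\}}$, whose type is one less than that of $X_I$.
\end{proof}

The remaining cases use brackets with $L_2$. For a set $P$ of four indices, let $z_P\in L_{k-2}$ be the monomial with support $M\triangle P$, when it exists, and put $Z_P=[\xi_P,z_P]\in Q$. Let $l\in P$ and $j\notin P$, and split $P$ into two pairs $P_1$ and $P_2$. In $L_2$ we have
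\[
\xi_P=\pm[t\xi_l,\xi_{P\setminus l}]=\pm[\xi_{P_1\cup j},\xi_{P_2\cup j}].
\]
By (\ref{jac}), it follows that
\begin{align}
Z_P&=\pm[t\xi_l,[\xi_{P\setminus l},z_P]]\pm[\xi_{P\setminus l},[t\xi_l,z_P]],\label{Z1}\\
Z_P&=\pm[\xi_{P_1\cup j},[\xi_{P_2\cup j},z_P]]\pm[\xi_{P_2\cup j},[\xi_{P_1\cup j},z_P]].\label{Z2}
\end{align}

\begin{lemma}\label{lem:B}
If $n\geq0$ and $5\leq m\leq N-1$, then $\dim Q\leq1$.
\end{lemma}

\begin{proof}
Let $P=\{p,q,v,w\}$ with $p,q,v\in M$ and $w\notin M$. Then $z_P=t^n\xi_{M\triangle P}$. Apply (\ref{Z2}) with $P_1=\{p,q\}$ and $P_2=\{v,w\}$. For $j\in M$ the first term vanishes by (\ref{br2}). For $j\notin M$ the second term has type $1$, and vanishes by Lemma \ref{lem:XY}. Hence
\begin{equation}\label{type2}
Z_P=\pm X_{\{v,j,w\}}\quad(j\in M\setminus P),\qquad
Z_P=\pm X_{\{p,q,j\}}\quad(j\notin M\cup P).
\end{equation}
Given distinct $v,j,j'\in M$, we can choose $p,q\in M$ different from all three, because $m\geq5$. The first equation then gives $X_{\{v,j,w\}}=\pm X_{\{v,j',w\}}$. So all elements of type $2$ with the same index $w\notin M$ agree up to sign. The second equation relates different indices outside $M$. Thus the elements of type $2$ span a space $\ell$ of dimension at most $1$, which contains all the $Z_P$ under consideration.

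With $l=p$, the first term in (\ref{Z1}) is $\pm Y_p$, and the second is a multiple of $X_{\{q,v,w\}}$. Hence $Y_p\in\ell$. The image of $Y_p$ in $L$ is $\pm(n+m-3)t^n\xi_M\neq0$, so $\cY\subseteq\ell$ by Lemma \ref{lem:XY}. With $l=w$, the first term in (\ref{Z1}) lies in $\cY$, and the second is $\pm X_{\{p,q,v\}}$. So the elements of type $3$ also lie in $\ell$, and $Q=\ell$.
\end{proof}

\begin{lemma}\label{lem:C}
If $n=-1$ or $m=N$, then $Q=\cY$.
\end{lemma}

\begin{proof}
Only elements $X_I$ of type $3$ occur. If $n=-1$, then $m=k+4\geq7$. If $n\geq0$, then $m=N\geq8$. In both cases $n+m-5\geq1$.

For $P\subset M$ we have $z_P=t^{n+1}\xi_{M\setminus P}$, and (\ref{Z1}) gives
\[
Z_P\equiv\pm(n+m-5)X_{P\setminus l}\pmod{\cY}
\]
for every $l\in P$. Hence all the $X_I$ are congruent, up to sign, to one of them, say $X$. Equation (\ref{Z2}) with $j\in M\setminus P$ gives $Z_P=\pm X_{P_1\cup j}\pm X_{P_2\cup j}$. Therefore
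\[
(n+m-5)X\equiv cX\pmod{\cY}\qquad\text{for some } c\in\{0,2,-2\}.
\]
This proves $X\in\cY$ unless $n+m=7$.

The equality $n+m=7$ forces $n=-1$ and $m=8$. Then $\cY=0$, and $Q$ is spanned by $Z_P=[\xi_P,\xi_{M\setminus P}]$. The permutations of $M$ act on $Q$. Since $\dim Q\leq1$, the even ones act trivially. Consider the permutation that exchanges $P$ and $M\setminus P$, preserving the order within each. It is a product of four transpositions, so it fixes $Z_P$. But it maps $Z_P$ to $[\xi_{M\setminus P},\xi_P]=-Z_P$. Hence $Q=0$.
\end{proof}

Lemma \ref{lem:C} covers $n=-1$ and $m=N$. Lemma \ref{lem:B} covers the other cases with $n=0$ or $m=N-1$, since then $m\geq5$. Lemma \ref{lem:A} covers the rest. Together with Lemma \ref{lem:XY}, this proves (\ref{goal}) and completes the induction. We record the result.

\begin{proposition}\label{prop:quad}
For $N\geq8$, the subalgebra $L$ of $K(1|N)$ is generated by $L_1$, and all its relations follow from the quadratic ones.
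\end{proposition}

For $N=2r$, Proposition \ref{prop:iso} and (W3) identify $\widehat L$ with the quotient of $\tW_-$ by the ideal generated by $J_2$. So Proposition \ref{prop:quad} says that $J_2$ generates $J$. With Lemma \ref{lem:missing} and Theorem \ref{thm:two}, we arrive at the $D$-series counterpart of the main theorem of \cite{CCP}.

\begin{theorem}\label{thm:D}
For every $r\geq4$, the ideal $J$ of $\tW(D_r)$ is generated by $J_2$. The Lie superalgebra $W(D_r)\simeq K(1|2r)$ has generators $e_a,f_i,f_{0a}$ and defining relations \textup{(\ref{rel})} together with
\begin{gather*}
[f_{0a},f_{0b}]=0,\qquad [f_{02}-f_{00},[f_1,f_{0i}]]=0\quad(i\geq3),\\
[f_{0r}-f_{0(r-1)},[f_1,[f_\theta,f_{0r}-f_{0(r-1)}]]]=0.
\end{gather*}
The last relation does not follow from the others.
\end{theorem}

\section{The ideal $J$ of $\tW(E_8)$}\label{sec:E8}

Now let $\fg=E_8$, so that $R\simeq\fg=\rep{248}$ and $V=\rep{3875}$. By Proposition \ref{prop:W2},
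\begin{equation}\label{W2E8}
W_{-2}=\rep1+\rep{248}+2\cdot\rep{3875}+\rep{30380}+\rep{147250}.
\end{equation}
Let $\widehat W$ be the quotient of $\tW$ by the ideal generated by all of $J_2$. We will compare the multiplicities of the adjoint module in $\widehat W_{-3}$ and $W_{-3}$.

Write $\mu(X)$ for the multiplicity of $\rep{248}$ in a module $X$. All finite-dimensional $E_8$-modules are self-dual, so
\[
\mu(X\otimes Y)=\dim\Hom_\fg(Y,R\otimes X).
\]
Comparing (\ref{W2E8}) with $R\otimes R$ and $R\otimes V$ in Table \ref{table}, we find
\begin{equation}\label{five}
\mu(R\otimes W_{-2})=1+1+2+1=5,\qquad \mu(V\otimes W_{-2})=1+2+1+1=5.
\end{equation}
In the first sum the contributions come from $\rep1$, $\rep{248}$, $\rep{3875}$ and $\rep{30380}$. In the second they come from $\rep{248}$, $\rep{3875}$, $\rep{30380}$ and $\rep{147250}$.

The new relation arises because one Jacobi identity that could have removed it is absent.

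\begin{lemma}\label{lem:S3}
The symmetric cube $S^3V$ does not contain the adjoint module.
\end{lemma}

\begin{proof}
Consider the invariant forms $\tau(x,y,z,u)$ on $V\times V\times V\times\fg$ that are symmetric in $x$ and $y$. They constitute the space $\Hom_\fg(S^2V,V\otimes\fg)$. By Table \ref{table} it has a basis $\tau_1,\tau_2$, where $\tau_1$ factors through $\rep{3875}$ and $\tau_2$ through $\rep{147250}$. The invariant forms on $V$ and $\fg$ induce a non-degenerate bilinear form on this space, for which $\tau_1$ and $\tau_2$ are orthogonal. In particular $(\tau_1,\tau_1)\neq0$.

The module $V$ occurs exactly once in $V\otimes V$, and it occurs in $S^2V$. So there is a nonzero invariant trilinear form $c$ on $V$, unique up to a factor, and it is totally symmetric. We may take
\[
\tau_1(x,y,z,u)=c(x,y,u\cdot z).
\]
The invariance of $c$ says that the symmetrisation of $\tau_1$ over $x,y,z$ vanishes.

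Suppose that $\tau\neq0$ is totally symmetric in $x,y,z$. Then $\tau$ is orthogonal to $\tau_1$, so it is a multiple of $\tau_2$. The quadratic Casimir operator has eigenvalue $(\nu,\nu+2\rho)$ on $R(\nu)$, where $\rho$ is the Weyl vector. This is $60$ on $\rep{248}$, $96$ on $\rep{3875}$ and $144$ on $\rep{147250}$. Label the Casimir operators on $V\otimes V\otimes V$ by the factors on which they act. They satisfy
\[
C_{12}+C_{13}+C_{23}=C_{123}+C_1+C_2+C_3 .
\]
We have $C_{12}\tau=144\,\tau$, and by symmetry the same holds for $C_{13}$ and $C_{23}$. The invariance of $\tau$ gives $C_{123}\tau=60\,\tau$. Hence $3\cdot144=60+3\cdot96$, that is, $432=348$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\mu(\widehat W_{-3})\geq5$.
\end{proposition}

\begin{proof}
The cubic part of the free Lie superalgebra on the odd space $W_{-1}$ is the quotient of $W_{-1}\otimes S^2W_{-1}$ by $S^3W_{-1}$. Hence $\widehat W_{-3}$ is the cokernel of an equivariant map
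\[
S^3W_{-1}\longrightarrow W_{-1}\otimes W_{-2}.
\]
By (\ref{five}), the target contains $\rep{248}$ ten times. The source is
\[
S^3R\ \oplus\ (S^2R\otimes V)\ \oplus\ (R\otimes S^2V)\ \oplus\ S^3V .
\]
By Kostant's theorem \cite{Kostant}, the equivariant polynomial maps $\fg\to\fg$ form a free module over the invariant polynomials, with generators whose degrees are the exponents $1,7,11,\ldots$ of $E_8$. Thus $\mu(S^3R)=1$.

The modules $S^2R$ and $R\otimes V$ have only $\rep{3875}$ in common, so $\mu(S^2R\otimes V)=1$. The modules $S^2V$ and $R\otimes R$ have $\rep1$, $\rep{3875}$ and $\rep{27000}$ in common, so $\mu(R\otimes S^2V)=3$. By Lemma \ref{lem:S3}, $\mu(S^3V)=0$. The source thus contains $\rep{248}$ five times, and the cokernel contains it at least five times.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\mu(W_{-3})\leq4$.
\end{proposition}

\begin{proof}
By (\ref{Phi}), $W_{-3}$ embeds in $\Hom(W_1,W_{-2})=R\otimes W_{-2}$, which contains $\rep{248}$ five times. It suffices to exhibit one copy that is not contained in the image. Since $[e_0,e_0]=0$, every map $\psi$ in the image satisfies
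\begin{equation}\label{constraint}
[e_0,\psi(e_0)]=0 .
\end{equation}
Let $\sigma$ span the singlet in $W_{-2}$. By (\ref{Phi}), the equivariant map $e\mapsto[e,\sigma]$ on $W_1$ is nonzero. It is injective because $W_1$ is irreducible, so $[e_0,\sigma]\neq0$. Now $\Hom(W_1,\CC\sigma)$ is a copy of $\rep{248}$. It contains a map $\psi$ with $\psi(e_0)=\sigma$, and this map violates (\ref{constraint}).
\end{proof}

The kernel of the surjection $\widehat W_{-3}\to W_{-3}$ is $J_3/[W_{-1},J_2]$. The two propositions therefore give the following theorem.

\begin{theorem}\label{thm:E8}
For $\fg=E_8$, the module $J_3/[W_{-1},J_2]$ contains the adjoint module $\rep{248}$. Hence the ideal $J$ is not generated by $J_2$, and no set of relations at level $-2$ completes \textup{(\ref{rel})} to a presentation of $W(E_8)$.
\end{theorem}

\section{Comments on the remaining cases}\label{sec:end}

By \cite{CCP} and Theorem \ref{thm:D}, the ideal $J$ is generated at level $-2$ throughout the $A$- and $D$-series. Theorem \ref{thm:E8} shows that this is not a general property of tensor hierarchy algebras, even for finite-dimensional $\fg$.

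For $E_6$ and $E_7$, Theorem \ref{thm:two} refutes the conjectured presentation and determines all relations at level $-2$. We have neither proved nor disproved that these relations generate $J$. The argument in Section \ref{sec:E8} depends on Lemma \ref{lem:S3}, and we have found no counterpart of it in these two cases. For $E_8$ we do not know whether the module in Theorem \ref{thm:E8} accounts for all the missing relations, or even whether $J$ is finitely generated. The case of infinite-dimensional $\fg$, where (W1) fails, is not treated here.

\end{document}
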